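\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\conv}{\mathrm{Conv}(\mathbb{R}^n)}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\inte}{\operatorname{int}}

\title[The number of solutions to the Gaussian Minkowski problem]
{The number of solutions to the Gaussian Minkowski problem for epigraphs and
closed convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

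\begin{document}

\begin{abstract}
Let $\mu$ be a nonzero finite Borel measure on $\Rn$ with finite first moment,
and let $\nu$ be a finite Borel measure on $S^{n-1}$. We find a threshold $T$
such that $(t\mu,t\nu)$ is the pair of Gaussian moment measures of exactly two
convex functions if $0<t<T$, of exactly one if $t=T$, and of none if $t>T$. No
symmetry or regularity is assumed. The same count is proved for the Gaussian
Minkowski problem for convex bodies. We also obtain the necessary and
sufficient conditions asked for by Li and Ye, and extend their variational
formula to arbitrary convex perturbations.

\vskip 2mm\noindent{\bf Mathematics Subject Classification (2020):}
52A40 (primary), 26B25, 52A41, 35J96.
\end{abstract}

\keywords{Convex function, epigraph, Gaussian moment measure, Gaussian surface
area measure, Minkowski problem, exact multiplicity}

\maketitle

\section{Introduction}

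The Gaussian Minkowski problem asks which measures on the unit sphere are
Gaussian surface area measures of convex bodies, and how many bodies share the
same measure. Solutions up to an unspecified constant factor, called normalized
solutions, go back to Gardner, Hug, Xing and Ye \cite{GHXY} and to Huang, Xi and
Zhao \cite{HXZ}. The latter paper also treats the problem without the factor. It
proves uniqueness among bodies of Gaussian volume at least $\frac12$, and
existence for nondegenerate even measures of mass less than $1/\sqrt{2\pi}$.
Feng, Liu and Xu \cite{FLX} removed the evenness. Solutions of Gaussian volume
less than $\frac12$ were found for suitable even data by Chen, Hu, Liu and Zhao
\cite{CHLZ} in the plane, and by Tang \cite{Tang} in higher dimensions.
Langharst, Liu and Tang \cite{LLT} obtained at least two solutions for even
measures of small mass, and normalized solutions of prescribed Gaussian volume
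$v$, where $v\in(0,1)$ for even data and $v\in[\frac12,1)$ in general. A version
for pseudo-cones is studied in \cite{SHX}. To our knowledge, neither the exact
range of solvability nor any upper bound for the number of solutions was known
for general data. We determine both, for bounded and unbounded convex sets
alike.

Our starting point is the work of Li and Ye \cite{LY} on epigraphs, a Gaussian
counterpart of the theory of moment measures \cite{CF,CK,FR}. Write $\conv$ for
the class of proper, lower semi-continuous convex functions
$\varphi:\Rn\to\R\cup\{+\infty\}$, and $\LL$ for the subclass defined by
$\liminf_{|x|\to\infty}\varphi(x)/|x|>0$. Let $D_\varphi$ be the closure of
$\{\varphi<\infty\}$, let $\varphi^*$ be the Legendre transform of $\varphi$, and
let $\gamma_{n+1}(\varphi)$ be the standard Gaussian measure of
$\epi\varphi=\{(x,s):s\ge\varphi(x)\}\subset\R^{n+1}$. Put
$c_{n+1}=(2\pi)^{-\frac{n+1}2}$. The \emph{Euclidean Gaussian moment measure}
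$\mu_\varphi$ and the \emph{spherical Gaussian moment measure} $\nu_\varphi$ are
the images of
\[
c_{n+1}e^{-\frac{|x|^2+\varphi(x)^2}{2}}\,dx
\quad\text{and}\quad
c_{n+1}e^{-\frac{|x|^2}{2}}\Big(\int_{\varphi(x)}^{\infty}e^{-\frac{s^2}2}ds\Big)
\,d\HH^{n-1}\big|_{\partial D_\varphi}(x)
\]
under $\nabla\varphi$ and under the Gauss map of $D_\varphi$, respectively. In
\cite{LY} they are denoted by $\mu_{\gamma_n}(\varphi,\cdot)$ and
$\nu_{\gamma_n}(\varphi,\cdot)$.

These measures arise when $\gamma_{n+1}$ is differentiated along the infimal
convolutions $\varphi\Box(\psi t)(x)=\inf_y\{\varphi(x-ty)+t\psi(y)\}$. The
derivative was computed by Ulivelli \cite{Uli2} for compact domains. It is
computed in \cite[Theorem 3.7]{LY} when $\varphi\in\LL$, $o\in\inte D_\varphi$
and $-\infty<\inf\psi^*\le\psi^*\le\alpha\varphi^*+\beta$ for some $\alpha>0$
and $\beta\in\R$. In Section \ref{sec:var} we show that it is enough for
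$D_\varphi$ to have interior points. Below, $h_L$ is the support function of $L$.

\vskip 2mm\noindent{\bf Theorem \ref{thm:var}.} {\em Let $\varphi,\psi\in\conv$
and $\inte D_\varphi\ne\emptyset$. Then, in $(-\infty,+\infty]$,
\[
\lim_{t\to0^+}\frac{\gamma_{n+1}(\varphi\Box(\psi t))-\gamma_{n+1}(\varphi)}{t}
=\int_{\Rn}\psi^*\,d\mu_\varphi+\int_{S^{n-1}}h_{D_\psi}\,d\nu_\varphi .
\]}

Our main concern is the following problem, in which both measures are
prescribed and no free constant is allowed.

\vskip 2mm\noindent{\bf Problem (The Gaussian Minkowski problem for epigraphs).}
{\em Given finite Borel measures $\mu\neq0$ on $\Rn$ and $\nu$ on $S^{n-1}$, and
given $t>0$, how many $\varphi\in\conv$ satisfy
\begin{equation}\label{eq:problem}
\mu_\varphi=t\mu\quad\text{and}\quad\nu_\varphi=t\nu\,?
\end{equation}}

The main theorem of Li and Ye \cite[Theorem 4.6]{LY} assumes that $\mu$ is even,
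has finite first moment, and is not concentrated on a proper subspace. It yields
one $\varphi\in\LL$, with $\gamma_{n+1}(\varphi)=\frac12$, that satisfies the
first equation in \eqref{eq:problem} for some uncontrolled $t$. To state our
answer, put, for $0<v<1$,
\begin{equation}\label{eq:M}
M(v)=\inf\Big\{\int_{\Rn}\psi^*d\mu+\int_{S^{n-1}}h_{D_\psi}d\nu:\
\psi\in\conv,\ \gamma_{n+1}(\psi)=v\Big\},
\end{equation}
and consider the condition
\begin{equation}\label{eq:half}
\int_{\Rn}\langle\theta,y\rangle_+\,d\mu(y)
+\int_{S^{n-1}}\langle\theta,u\rangle_+\,d\nu(u)>0
\quad\text{for all }\theta\in S^{n-1}.
\end{equation}
Here $r_+=\max\{r,0\}$. The total mass of a measure $\nu$ is written $|\nu|$.

\vskip 2mm\noindent{\bf Theorem \ref{thm:main}.} {\em Let $\mu\ne0$ and $\nu$ be
finite Borel measures on $\Rn$ and $S^{n-1}$, with $\int|y|\,d\mu(y)<\infty$.
Then $M$ is a $C^1$ function with $M'>0$, the maximum
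$T=\max_{0<v<1}1/M'(v)$ exists, and the following hold.
\begin{enumerate}
\item[(i)] For each $v\in(0,1)$, exactly one pair
$(\varphi,t)\in\conv\times(0,\infty)$ satisfies \eqref{eq:problem} and
$\gamma_{n+1}(\varphi)=v$. This $\varphi$ attains $M(v)$, and $t=1/M'(v)$.
\item[(ii)] Problem \eqref{eq:problem} has exactly two solutions if $0<t<T$,
exactly one if $t=T$, and none if $t>T$. When there are two, one of them is
everywhere less than or equal to the other.
\item[(iii)] $\frac1{\sqrt{2\pi}}\le
T\big(\int\sqrt{1+|y|^2}\,d\mu(y)+|\nu|\big)\le4(n+1)^{1/4}$.
\item[(iv)] A solution belongs to $\LL$ if and only if \eqref{eq:half} holds.
Every solution is invariant under all orthogonal maps preserving $\mu$ and $\nu$.
\end{enumerate}}
\vskip 2mm

The theorem of Li and Ye follows by taking $\mu$ even, $\nu=0$ and $v=\frac12$ in
(i) and (iv). The necessary and sufficient conditions requested in
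\cite[Problems 3.9 and 3.10]{LY} are given, for $\mu\ne0$, in Corollary
\ref{cor:iff}. Note that $T$ is determined by the data through the minimization
problem \eqref{eq:M}; we do not claim a closed formula for it.

Theorem \ref{thm:main} is deduced from Theorem \ref{thm:sets}, which counts the
closed convex sets with a given Gaussian surface area measure. For convex bodies
it says the following. If a probability measure $\sigma$ on the sphere is not
concentrated on a closed hemisphere, there is $T(\sigma)\ge1/\sqrt{2\pi}$ such
that $t\sigma$ is the Gaussian surface area measure of exactly two, one, or no
convex bodies according as $t<T(\sigma)$, $t=T(\sigma)$ or $t>T(\sigma)$. In the
first case the two bodies are nested, and the larger one has the origin in its
interior.

We close with the method and its sources. The passage between convex functions
and weighted Minkowski problems in one more dimension was used by Ulivelli
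\cite{Uli1,Uli2}. For convex bodies, the inequality in Proposition
\ref{pro:mink} is known (see Livshyts \cite{Liv}), and uniqueness at fixed volume
is Minkowski's classical argument, adapted to weighted settings in
\cite{HXZ,KL,LLT,SHX}. We use these ideas to show that the normalized solutions
form a single curve, parametrized by Gaussian volume. The main new point is that
the Gaussian surface area is strictly unimodal along this curve. This rests on
Lemma \ref{lem:key}, where the Pr\'ekopa--Leindler inequality is applied to
individual facets of polyhedra. The resulting estimate does not depend on the
number of facets, and so it passes to arbitrary measures. The pattern of two,
one, or no solutions is familiar from the Ambrosetti--Prodi theorem \cite{AP},
and our use of order and concavity has analogues for semilinear equations
\cite{Am}, although no result of that theory is needed.

\section{Preliminaries}\label{sec:pre}

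General references are \cite{Roc,RW,Sch}. We work in $\R^N$, $N=n+1\ge2$, with
closed unit ball $B$ and unit sphere $\Sp$. The standard Gaussian measure on
$\R^N$ is $\gamma$, its density is $g$, and $\Phi$ is the standard normal
distribution function. Let $\PP$ be the set of Borel probability measures on
$\Sp$, with weak convergence.

Let $\CC$ be the class of closed convex sets $K\ne\R^N$ with nonempty interior.
The boundary of a convex set is a null set. Hence a closed convex set $K$ is in
$\CC$ exactly when $0<\gamma(K)<1$, and in that case no strictly larger closed
convex set has the same Gaussian volume. The outer unit normal $\nn_K(x)$ of
$K\in\CC$ is unique for $\HH^{N-1}$-almost every $x\in\partial K$. The
\emph{Gaussian surface area measure} $S_K$ is defined by
\[
\int_\Sp f\,dS_K=\int_{\partial K}f(\nn_K(x))\,g(x)\,d\HH^{N-1}(x).
\]
It is nonzero for $K\in\CC$, and we put $S_{\R^N}=0$.

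The recession cone of a nonempty closed convex set $K$ is
$\rec K=\{z:K+z\subset K\}$. It contains the direction of every half-line in
$K$, and it equals $\{o\}$ exactly when $K$ is bounded
\cite[Theorems 8.1, 8.3 and 8.4]{Roc}.

Convergence of sets is in the sense of Painlev\'e and Kuratowski. We use these
facts from \cite[Theorem 4.10, Proposition 4.15 and Theorem 4.18]{RW}. Every
sequence of closed convex sets has a subsequence converging to a closed convex,
possibly empty, set. If $K_j\to K$, then any compact subset of $\inte K$ lies in
$K_j$ for large $j$, and for given $R,\varepsilon>0$ one has
$K_j\cap RB\subset K+\varepsilon B$ for large $j$. Consequently
$\mathbf 1_{K_j}\to\mathbf 1_K$ off $\partial K$, and $\gamma(K_j)\to\gamma(K)$.

The Pr\'ekopa--Leindler inequality gives, for the standard Gaussian measure in
any dimension and nonempty closed convex sets $K,L$,
\begin{equation}\label{eq:PL}
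\gamma\big((1-r)K+rL\big)\ge\gamma(K)^{1-r}\gamma(L)^r,\qquad0<r<1.
\end{equation}

\begin{lemma}\label{lem:eq}
If $K,L\in\CC$ give equality in \eqref{eq:PL} for $r=\frac12$, then $K=L$.
\end{lemma}

\begin{proof}
By Dubuc's theorem \cite{Dub}, equality in the Pr\'ekopa--Leindler inequality
for two functions $f_0,f_1$ with positive finite integrals forces
$f_1(x)=cf_0(x+z)$ almost everywhere, for some $c>0$ and $z\in\R^N$. Take
$f_0=g\mathbf 1_K$ and $f_1=g\mathbf 1_L$. Then $g(x)=cg(x+z)$ on a set of
positive measure, so $z=o$. Hence $\mathbf 1_K=\mathbf 1_L$ almost everywhere,
and $K=L$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $K$ and $K_j$ denote closed convex sets with nonempty interior.
\begin{enumerate}
\item[(i)] The quantity
$\epsilon(R)=\sup_K\int_{\partial K\cap\{|x|\ge R\}}(1+|x|)\,g\,d\HH^{N-1}$ is
finite for $R\ge0$, and tends to $0$ as $R\to\infty$.
\item[(ii)] The function $h_K$ is $S_K$-integrable, and
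\[
\int_\Sp h_K\,dS_K=\int_K(N-|x|^2)\,d\gamma(x),\qquad
\int_\Sp u\,dS_K(u)=-\int_Kx\,d\gamma(x).
\]
\item[(iii)] If $K_j\to K$, then $S_{K_j}\to S_K$ weakly and
$\int h_{K_j}dS_{K_j}\to\int h_K\,dS_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Surface area is monotone on convex bodies, so
$\HH^{N-1}(\partial K\cap rB)\le\HH^{N-1}(\Sp)\,r^{N-1}$. Summing over the shells
$R+k\le|x|<R+k+1$, $k=0,1,\dots$, gives (i). Since
$h_K(\nn_K(x))=\langle x,\nn_K(x)\rangle$, the integrability in (ii) follows. For
the two identities, apply the divergence theorem on $K\cap RB$ to the fields
$g(x)x$ and $g(x)e$, $e\in\Sp$, and let $R\to\infty$. The first identity gives
the second assertion of (iii), by dominated convergence.

For the weak convergence, choose a ball $p+r_0B$ contained in $K$ and in all
$K_j$ with $j$ large. For $z\in\Sp$ put
$\rho(z)=\sup\{r:p+rz\in K\}\in[r_0,\infty]$, and put $x(z)=p+\rho(z)z$ if
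$\rho(z)<\infty$. For $f\in C(\Sp)$, radial parametrization of $\partial K$ gives
\[
\int_\Sp f\,dS_K=\int_\Sp f\big(\nn_K(x(z))\big)\,
\frac{\rho(z)^N\,g(x(z))}{\langle x(z)-p,\nn_K(x(z))\rangle}\,d\HH^{N-1}(z),
\]
where the integrand is taken to be $0$ if $\rho(z)=\infty$. The same formula
holds for $K_j$, with $\rho_j$ and $x_j$, and $\rho_j\to\rho$ pointwise. All the
denominators are at least $r_0$. Also $r^Ng(p+rz)$ is bounded in $(r,z)$ and
tends to $0$ as $r\to\infty$. So the integrands are uniformly bounded, and tend
to $0$ where $\rho(z)=\infty$. For almost every other $z$, the normal of $K$ at
$x(z)$ is unique. Every cluster point of $\nn_{K_j}(x_j(z))$ is an outer normal
of $K$ at $x(z)$, so the integrands converge at such $z$ too. Bounded
convergence finishes the proof.
\end{proof}

We now fix notation for polyhedra. Given distinct $u_1,\dots,u_k\in\Sp$, $k\ge1$,
and $a\in\R^k$, let
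\begin{gather*}
[a]=\{x:\langle x,u_i\rangle\le a_i\text{ for all }i\},\qquad
\Gamma(a)=\gamma([a]),\\
F_i(a)=\{x\in[a]:\langle x,u_i\rangle=a_i\}.
\end{gather*}
With $\gamma_{u_i^\perp}$ the standard Gaussian measure on $u_i^\perp$, put
\begin{equation}\label{eq:si}
s_i(a)=\int_{F_i(a)}g\,d\HH^{N-1}
=\Phi'(a_i)\,\gamma_{u_i^\perp}\big(F_i(a)-a_iu_i\big).
\end{equation}
The function $\Gamma$ is Lipschitz and nondecreasing in each variable. Let
$U=\{a:\Gamma(a)>0\}$. Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{lem:poly}
The following hold.
\begin{enumerate}
\item[(i)] The set $U$ is open and convex. On $U$, the function $\Gamma$ is
log-concave and $C^1$, with $\partial_i\Gamma=s_i$, and
$S_{[a]}=\sum_is_i(a)\delta_{u_i}$.
\item[(ii)] If $b\ge a$ and $b_i=a_i$, then $s_i(b)\ge s_i(a)$.
\item[(iii)] Let $L\in\CC$ satisfy $S_L(\{u_i\})>0$ for all $i$, and let
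$a_i=h_L(u_i)$. Then $a\in U$, $L\subset[a]$ and $s_i(a)\ge S_L(\{u_i\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Convexity of $U$ and log-concavity follow from \eqref{eq:PL} and
$[(1-r)a+rb]\supset(1-r)[a]+r[b]$. For $a\in U$, the boundary of $[a]$ is the
union of the $F_i(a)$, and $u_i$ is an outer normal on $F_i(a)$. This gives the
formula for $S_{[a]}$. The map $a\mapsto[a]$ is continuous on $U$, because there
$[a]$ is the closure of the set defined by the strict inequalities. Hence each
$s_i$ is continuous on $U$ by Lemma \ref{lem:cont}. Fubini's theorem gives
$\Gamma(a+\lambda e_i)-\Gamma(a)=\int_0^\lambda s_i(a+re_i)\,dr$, and (i) follows.

In (ii) we have $F_i(b)\supset F_i(a)$. In (iii), each $u_i$ is an outer normal
of $L$ at some point, so $a_i$ is finite. Clearly $L\subset[a]$, and every point
of $L$ with outer normal $u_i$ lies in $F_i(a)$.
\end{proof}

\section{A variational formula for arbitrary convex perturbations}\label{sec:var}

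We first extend the Minkowski-type inequality for log-concave measures to
unbounded sets. The support function of a nonempty set is bounded below on
$\Sp$, so its integral against a finite measure is defined in $(-\infty,\infty]$.

\begin{pro}\label{pro:mink}
If $K\in\CC$ and $L$ is a closed convex set with nonempty interior, then
\begin{equation}\label{eq:mink}
\gamma(K)\log\frac{\gamma(L)}{\gamma(K)}\le\int_\Sp h_L\,dS_K-\int_\Sp h_K\,dS_K .
\end{equation}
\end{pro}

\begin{proof}
Suppose first that $L$ is compact and $K=[a]$. Put $b_i=h_L(u_i)$, so that
$L\subset[b]$. By Lemma \ref{lem:poly}(i),
\[
\log\gamma(L)\le\log\Gamma(b)\le
\log\Gamma(a)+\frac1{\Gamma(a)}\sum_is_i(a)(b_i-a_i).
\]
This is \eqref{eq:mink}, since $a_i=h_K(u_i)$ whenever $s_i(a)>0$. A general
$K\in\CC$ is a countable intersection of closed half-spaces, hence the limit of a
decreasing sequence of polyhedra in $\CC$. As $h_L$ is continuous, Lemma
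\ref{lem:cont}(iii) gives \eqref{eq:mink} for $K$. For unbounded $L$, apply this
to $L\cap RB$, use $h_{L\cap RB}\le h_L$, and let $R\to\infty$.
\end{proof}

\begin{cor}\label{cor:rec}
For $K\in\CC$, one has
$\rec K=\{z:\int_\Sp\langle z,u\rangle_+\,dS_K(u)=0\}$.
\end{cor}

\begin{proof}
If $z\in\rec K$, then $\langle z,u\rangle\le0$ for each outer normal $u$ of $K$.
Conversely, suppose that the integral vanishes. The closed convex set
$L=K+[o,z]$ contains $K$, and $h_L=h_K+\langle z,\cdot\rangle_+$. By
\eqref{eq:mink}, $\gamma(L)\le\gamma(K)$. Hence $L=K$.
\end{proof}

\begin{pro}\label{pro:var}
If $K\in\CC$ and $L$ is a nonempty closed convex set, then
\[
\lim_{t\to0^+}\frac{\gamma(K+tL)-\gamma(K)}t=\int_\Sp h_L\,dS_K .
\]
\end{pro}

\begin{proof}
Let $K_t$ be the closure of $K+tL$, so that $h_{K_t}=h_K+th_L$. By
\eqref{eq:mink},
\[
\gamma(K_t)\le\gamma(K)\exp\Big(\frac t{\gamma(K)}\int_\Sp h_L\,dS_K\Big),
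\]
which bounds the upper limit as required. If $L$ is compact, then $K_t\in\CC$
and $K_t\to K$. Applying \eqref{eq:mink} with the roles of $K$ and $K_t$
exchanged, we get
\[
\gamma(K_t)\ge\gamma(K)\exp\Big(\frac t{\gamma(K_t)}\int_\Sp h_L\,dS_{K_t}\Big).
\]
By Lemma \ref{lem:cont}(iii), the lower limit is at least $\int h_L\,dS_K$. For
general $L$, the lower limit is therefore at least $\int h_{L\cap RB}\,dS_K$ for
every large $R$. Since $h_{L\cap RB}$ increases to $h_L$, monotone convergence
completes the proof.
\end{proof}

To translate these results to functions, identify each function on $\Sp$ with
its positively $1$-homogeneous extension. For Borel measures $\mu$ on $\Rn$ and
$\nu$ on $S^{n-1}$, define a measure $\Sigma(\mu,\nu)$ on $\Sp$ by
\begin{equation}\label{eq:Sigma}
\int_\Sp f\,d\Sigma(\mu,\nu)=\int_{\Rn}f(y,-1)\,d\mu(y)+\int_{S^{n-1}}f(u,0)\,d\nu(u)
\end{equation}
for Borel $f\ge0$. Its mass is $\int\sqrt{1+|y|^2}\,d\mu+|\nu|$, and if this is
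finite, \eqref{eq:Sigma} extends to all Borel $f$ bounded below on $\Sp$. The
restrictions of $\Sigma(\mu,\nu)$ to the open lower hemisphere and to the equator
determine $\mu$ and $\nu$, respectively.

\begin{lemma}\label{lem:dict}
The following hold.
\begin{enumerate}
\item[(i)] Let $\varphi\in\conv$ and $\inte D_\varphi\neq\emptyset$. Then
$\epi\varphi\in\CC$ and $S_{\epi\varphi}=\Sigma(\mu_\varphi,\nu_\varphi)$. In
particular, both measures are finite and $\mu_\varphi$ has finite first moment.
Moreover, $\varphi\in\LL$ if and only if $(\mu_\varphi,\nu_\varphi)$ satisfies
\eqref{eq:half}.
\item[(ii)] If $K\in\CC$ and $S_K=\Sigma(\mu,\nu)$ with $\mu\ne0$, then
$K=\epi\varphi$ for some $\varphi\in\conv$, and
$(\mu_\varphi,\nu_\varphi)=(\mu,\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\varphi$ is finite and continuous on $\inte D_\varphi$, we have
$\epi\varphi\in\CC$, and its boundary consists of two disjoint parts. The first
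is the graph of $\varphi$ over $\inte D_\varphi$. There the outer normal is almost
everywhere $(\nabla\varphi,-1)/\sqrt{1+|\nabla\varphi|^2}$, and the area element
is $\sqrt{1+|\nabla\varphi|^2}\,dx$. The second is
$\{(x,s):x\in\partial D_\varphi,\ s\ge\varphi(x)\}$. There the outer normal is
almost everywhere $(\nn_{D_\varphi}(x),0)$, and the area element is
$d\HH^{n-1}(x)\,ds$. These parts give the two terms of \eqref{eq:Sigma}.
Finiteness follows from Lemma \ref{lem:cont}(i).

By \cite[Corollary 3.27]{RW}, $\varphi\in\LL$ exactly when all sublevel sets of
$\varphi$ are bounded. This means that $(\theta,0)\notin\rec(\epi\varphi)$ for all
$\theta\in S^{n-1}$, which is \eqref{eq:half} by Corollary \ref{cor:rec}.

(ii) By Corollary \ref{cor:rec} and \eqref{eq:Sigma}, $(o,1)\in\rec K$, while
$(o,-1)\notin\rec K$ because $|\mu|>0$. So each vertical line meets $K$ in the
empty set or in a closed upward half-line. Thus $K=\epi\varphi$ with
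$\varphi\in\conv$ and $\inte D_\varphi\ne\emptyset$. Now use (i) and the
injectivity of $\Sigma$.
\end{proof}

\begin{thm}\label{thm:var}
Let $\varphi,\psi\in\conv$ and $\inte D_\varphi\ne\emptyset$. Then, in
$(-\infty,+\infty]$,
\[
\lim_{t\to0^+}\frac{\gamma_{n+1}(\varphi\Box(\psi t))-\gamma_{n+1}(\varphi)}{t}
=\int_{\Rn}\psi^*\,d\mu_\varphi+\int_{S^{n-1}}h_{D_\psi}\,d\nu_\varphi .
\]
\end{thm}

\begin{proof}
The function $\varphi\Box(\psi t)$ may take the value $-\infty$, but in all cases
its epigraph lies between the convex set $\epi\varphi+t\epi\psi$ and its closure.
So it has the same Gaussian volume as that set. Also,
\begin{equation}\label{eq:hepi}
h_{\epi\psi}(y,-1)=\psi^*(y)\quad\text{and}\quad h_{\epi\psi}(u,0)=h_{D_\psi}(u).
\end{equation}
The theorem now follows from Proposition \ref{pro:var} and Lemma
\ref{lem:dict}(i).
\end{proof}

\section{A solution to the Gaussian Minkowski problem for closed convex sets}
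\label{sec:sets}

We begin by finding all normalized solutions.

\begin{thm}\label{thm:param}
For each $(\sigma,v)\in\PP\times(0,1)$ there is exactly one set
$K=K(\sigma,v)\in\CC$ with $S_K/|S_K|=\sigma$ and $\gamma(K)=v$. It depends
continuously on $(\sigma,v)$.
\end{thm}

\begin{proof}
Call $(S_K/|S_K|,\gamma(K))$ the data of $K$. Suppose that $K$ and $L$ both have
data $(\sigma,v)$. Applying \eqref{eq:mink} in both orders shows that the finite
numbers $\int h_K\,d\sigma$ and $\int h_L\,d\sigma$ are equal. The closure $Q$ of
$\frac12(K+L)$ has $h_Q=\frac12(h_K+h_L)$, so \eqref{eq:mink} gives
$\gamma(Q)\le v$. By \eqref{eq:PL} and Lemma \ref{lem:eq}, $K=L$.

For existence, first let $\sigma=\sum_{i=1}^k\sigma_i\delta_{u_i}$ with all
$\sigma_i>0$. The set $\{a:\Gamma(a)\ge v\}$ is nonempty and closed. On it
$a_i\ge\Phi^{-1}(v)$ for each $i$, because $\Gamma(a)\le\Phi(a_i)$. Hence
$\sum\sigma_ia_i$ attains its minimum over this set at some $a$. We have
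$\Gamma(a)=v$, as otherwise $a_1$ could be decreased. Since $S_{[a]}\ne0$, we
have $\nabla\Gamma(a)\ne0$, and the Lagrange multiplier rule gives
$\sigma_i=\lambda s_i(a)$ for some $\lambda$ and all $i$. Thus $[a]$ has data
$(\sigma,v)$.

Next, let $K_j$ have data $(\sigma_j,v_j)\to(\sigma,v)\in\PP\times(0,1)$. Every
subsequence of $(K_j)$ has a convergent subsequence. Its limit $K$ has
$\gamma(K)=v$, so $K\in\CC$, and $K$ has data $(\sigma,v)$ by Lemma
\ref{lem:cont}(iii). Finitely supported measures are dense in $\PP$, so this
proves existence in general. Together with uniqueness, it proves continuity.
\end{proof}

Define
\[
P_\sigma(v)=|S_{K(\sigma,v)}|\quad\text{and}\quad
m_\sigma(v)=\int_\Sp h_{K(\sigma,v)}\,d\sigma .
\]
By Theorem \ref{thm:param} and Lemma \ref{lem:cont}, both are finite and
continuous in $(\sigma,v)$, and $P_\sigma>0$. We omit $\sigma$ when it is fixed.
The solutions $K\in\CC$ of $S_K=t\sigma$ are precisely the sets $K(\sigma,v)$
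with $P(v)=t$. It therefore remains to understand the function $P$.

\begin{lemma}\label{lem:m}
Let $\sigma\in\PP$ and $0<v<1$. If $L\in\CC$ and $\int h_L\,d\sigma\le m(v)$, then
$\gamma(L)\le v$. Moreover,
\[
m(v)=\min\Big\{\int_\Sp h_L\,d\sigma:\ L\in\CC,\ \gamma(L)=v\Big\}
\quad\text{and}\quad m'(v)=\frac1{P(v)}.
\]
\end{lemma}

\begin{proof}
For $K=K(\sigma,v)$, inequality \eqref{eq:mink} reads
\[
v\log\frac{\gamma(L)}v\le P(v)\Big(\int_\Sp h_L\,d\sigma-m(v)\Big).
\]
This gives the first two claims. Applied to $K(\sigma,v)$ and $K(\sigma,v')$ in
both orders, it gives
\[
\frac{v\log(v'/v)}{P(v)}\le m(v')-m(v)\le\frac{v'\log(v'/v)}{P(v')}.
\]
Divide by $v'-v$, let $v'\to v$, and use the continuity of $P$.
\end{proof}

Call $\sigma$ \emph{exceptional} if
$\sigma=\frac12(\delta_\theta+\delta_{-\theta})$ for some $\theta\in\Sp$.

\begin{lemma}\label{lem:ends}
If $\sigma\in\PP$ is not exceptional, then $P(v)\to0$ as $v\to0$ and as $v\to1$.
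\end{lemma}

\begin{proof}
Suppose that $P(v_j)\ge c>0$, where $v_j\to0$ or $v_j\to1$. Passing to a
subsequence, we may assume that $K_j=K(\sigma,v_j)$ converges to some $K$. If
$v_j\to1$, then $K=\R^N$, and $P(v_j)\to0$ by Lemma \ref{lem:cont}(iii). This is
a contradiction.

If $v_j\to0$, then $\gamma(K)=0$. So $K$, which may be empty, lies in a
hyperplane $H$, with unit normal $\theta$, say. Fix a unit vector $e\perp\theta$
and $R>0$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. Cauchy's
projection formula for $K_j\cap RB$, the bound $g\le1$ and Lemma
\ref{lem:cont}(i) give
\[
c\int_\Sp|\langle e,u\rangle|\,d\sigma(u)
\le\int_\Sp|\langle e,u\rangle|\,dS_{K_j}(u)
\le2\HH^{N-1}\big(\Pi(K_j\cap RB)\big)+\epsilon(R).
\]
For each $\varepsilon>0$ and all large $j$, the set $\Pi(K_j\cap RB)$ lies in
$RB$ and within distance $\varepsilon$ of the $(N-2)$-dimensional flat $\Pi H$.
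Hence its measure tends to $0$. Letting $j\to\infty$ and then $R\to\infty$, we
get $\int|\langle e,u\rangle|\,d\sigma=0$. Thus $\sigma$ is concentrated on
$\{\pm\theta\}$. Finally, by Lemma \ref{lem:cont}(ii),
\[
c\,\Big|\int_\Sp u\,d\sigma(u)\Big|\le\int_{K_j}|x|\,d\gamma(x)\to0 .
\]
So $\sigma$ is exceptional, again a contradiction.
\end{proof}

The following estimate is the main step. Given two polyhedra with the same
normals, we move each facet of the first towards the corresponding facet of the
second, but only if this motion is outward.

\begin{lemma}\label{lem:key}
Let $a,b\in U$ satisfy $\min\{s_i(a),s_i(b)\}\ge\omega_i>0$ for all $i$, and put
$w_i=(b_i-a_i)_+$. Then, for $0\le\lambda\le1$,
\[
\Gamma(a+\lambda w)\ge\Gamma(a)+\lambda\sum_i\omega_iw_i
+\frac{\lambda^2}{12}\sum_i\omega_iw_i^3 .
\]
\end{lemma}

\begin{proof}
Let $0<r<1$, and fix $i$ with $w_i>0$. For $x\in F_i(a)$, $y\in F_i(b)$ and every
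index $l$,
\[
\langle(1-r)x+ry,u_l\rangle\le a_l+r(b_l-a_l)\le a_l+rw_l,
\]
with equality throughout when $l=i$. Hence
\[
F_i(a+rw)\supset(1-r)F_i(a)+rF_i(b).
\]
Since $(a_i+rw_i)^2=(1-r)a_i^2+rb_i^2-r(1-r)w_i^2$, we also have
\[
\Phi'(a_i+rw_i)=e^{r(1-r)w_i^2/2}\,\Phi'(a_i)^{1-r}\,\Phi'(b_i)^r .
\]
By \eqref{eq:si}, and by \eqref{eq:PL} in $u_i^\perp$, it follows that
\[
s_i(a+rw)\ge e^{r(1-r)w_i^2/2}\,s_i(a)^{1-r}s_i(b)^r
\ge\omega_i\Big(1+\frac{r(1-r)}2\,w_i^2\Big).
\]
Now $a+rw\in U$, and the indices with $w_i=0$ do not contribute to
$\frac d{dr}\Gamma(a+rw)=\sum_iw_i\,s_i(a+rw)$. Therefore
\[
\frac d{dr}\Gamma(a+rw)\ge\sum_i\omega_iw_i+\frac{r(1-r)}2\sum_i\omega_iw_i^3 .
\]
Integrate over $(0,\lambda)$ and use
$\frac{\lambda^2}4-\frac{\lambda^3}6\ge\frac{\lambda^2}{12}$.
\end{proof}

\begin{pro}\label{pro:unimodal}
Let $\sigma\in\PP$ and $0<v_0<v\le v_1<1$. Put $t=\min\{P(v_0),P(v_1)\}$ and
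$\delta=m(v)-m(v_0)$. Then
\begin{equation}\label{eq:key}
v-v_0\ge t\delta+\frac t{12}\big(m(v_1)-m(v_0)\big)\,\delta^2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:quasi}
P(y)>\min\{P(x),P(z)\}\quad\text{whenever }0<x<y<z<1.
\end{equation}
\end{pro}

\begin{proof}
For fixed $v_0,v,v_1$, both sides of \eqref{eq:key} are continuous in $\sigma$.
So, in proving \eqref{eq:key}, we may assume that
$\sigma=\sum\sigma_i\delta_{u_i}$ is a finite sum with all $\sigma_i>0$. Put
\[
a_i=h_{K(\sigma,v_0)}(u_i),\quad b_i=h_{K(\sigma,v_1)}(u_i),\quad
w_i=(b_i-a_i)_+,\quad d=\sum_i\sigma_iw_i .
\]
By Lemma \ref{lem:poly}(iii), $\Gamma(a)\ge v_0$, and Lemma \ref{lem:key} applies
with $\omega_i=t\sigma_i$. As $m$ is strictly increasing,
\[
d\ge\sum_i\sigma_i(b_i-a_i)=m(v_1)-m(v_0)\ge\delta>0 .
\]
Take $\lambda=\delta/d\in(0,1]$ and $L=[a+\lambda w]$. Then
$\int h_L\,d\sigma\le m(v_0)+\lambda d=m(v)$, so $\gamma(L)\le v$ by Lemma
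\ref{lem:m}. Jensen's inequality gives $\sum\sigma_iw_i^3\ge d^3$. Hence, by
Lemma \ref{lem:key},
\[
v\ge\Gamma(a+\lambda w)\ge v_0+t\lambda d+\frac t{12}\lambda^2d^3
=v_0+t\delta+\frac t{12}\,d\,\delta^2 .
\]
This proves \eqref{eq:key}.

Now let $\sigma\in\PP$ be arbitrary. We claim the following.
\begin{itemize}
\item[$(*)$] If $v_0<v\le v_1$ and $P(v_0)\le P(v_1)$, then $P>P(v_0)$ at some
point of $(v_0,v)$.
\end{itemize}
Indeed, here $t=P(v_0)$. If $P\le t$ on $(v_0,v)$, then $m'=1/P$ gives
$t\delta\ge v-v_0$. This contradicts \eqref{eq:key}, whose last term is positive.

Suppose that \eqref{eq:quasi} fails, so that $P(y)\le P(x)$ and $P(y)\le P(z)$.
By $(*)$ there is $z'\in(y,z)$ with $P(z')>P(y)$. If $P\le P(z')$ on $[x,y]$, put
$x'=x$. Otherwise, let $x'$ be the largest point of $[x,y]$ at which $P$ equals
$P(z')$. In both cases
\[
x'<y,\qquad P(x')\ge P(y),\qquad P\le P(z')\ \text{ on }[x',y].
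\]
So the maximum of $P$ over $[x',y]$ is attained at some $v_0<y$, and
$P(v_0)\le P(z')$. Then $(*)$, with $v=y$ and $v_1=z'$, contradicts the choice of
$v_0$.
\end{proof}

To compare different solutions we use Perron's method.

\begin{pro}\label{pro:perron}
Let $\omega$ be a nonzero Borel measure on $\Sp$, and let $L^1,L^2\in\CC$ satisfy
$S_{L^1}\ge\omega$ and $S_{L^2}\ge\omega$. Then there is $K\in\CC$ with
$S_K=\omega$ and $K\supset L^1\cup L^2$.
\end{pro}

\begin{proof}
First let $\omega=\sum_{i=1}^k\omega_i\delta_{u_i}$ with all $\omega_i>0$, and put
$a_i^0=\max\{h_{L^1}(u_i),h_{L^2}(u_i)\}$. By parts (ii) and (iii) of Lemma
\ref{lem:poly}, $a^0\in U$, and $a^0$ belongs to
\[
A=\{a\in\R^k:\ a\ge a^0,\ s_i(a)\ge\omega_i\text{ for all }i\}.
\]
The set $A$ is closed, and it is bounded because $s_i(a)\le\Phi'(a_i)$. Let $a$
maximize $\sum a_i$ on $A$. If $s_i(a)>\omega_i$ for some $i$, a small increase of
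$a_i$ preserves this inequality and, by Lemma \ref{lem:poly}(ii), does not
decrease any other $s_l$. This contradicts maximality. Hence $K=[a]$ has the
required properties.

In general, choose Borel maps $\pi_j:\Sp\to\Sp$ with finite range and
$|\pi_j(u)-u|\le1/j$, and write $\pi_{j\#}$ for the push-forward. For $l=1,2$, let
\[
L^l_j=K\big(\pi_{j\#}S_{L^l}/|S_{L^l}|,\ \gamma(L^l)\big).
\]
By Theorem \ref{thm:param} and Lemma \ref{lem:cont}(iii), $L^l_j\to L^l$ and
$S_{L^l_j}=c^l_j\,\pi_{j\#}S_{L^l}$ with $c^l_j\to1$. The first part gives
$K_j\supset L_j^1\cup L_j^2$ with $S_{K_j}=\min\{c_j^1,c_j^2\}\,\pi_{j\#}\omega$. A
subsequence of $(K_j)$ converges to a closed convex set $K\supset L^1\cup L^2$.
By Lemma \ref{lem:cont}(iii), $S_K=\omega$. In particular $K\ne\R^N$.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{thm:sets}
Let $\sigma\in\PP$ be non-exceptional. Then
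$T=T(\sigma)=\max_{0<v<1}1/m_\sigma'(v)$ exists, and the following hold.
\begin{enumerate}
\item[(i)] The equation $S_K=t\sigma$ has exactly two solutions $K\in\CC$ if
$0<t<T$, exactly one if $t=T$, and none if $t>T$.
\item[(ii)] For $0<t\le T$, the solution $K_t^+$ of largest Gaussian volume
contains every $L\in\CC$ with $S_L\ge t\sigma$, and in particular every solution.
It also contains the ball $\sqrt{2\log(T/t)}\,B$.
\item[(iii)] $1/\sqrt{2\pi}\le T\le4N^{1/4}$.
\item[(iv)] A solution is bounded if and only if $\sigma$ is not concentrated on
a closed hemisphere. Every solution is invariant under all orthogonal maps
preserving $\sigma$.
\end{enumerate}
If $\sigma$ is exceptional, then $S_K=t\sigma$ has exactly one solution in $\CC$
for $0<t<\sqrt{2/\pi}$, and none for $t\ge\sqrt{2/\pi}$.
\end{thm}

\begin{proof}
(i) By Lemmas \ref{lem:m} and \ref{lem:ends}, the positive continuous function
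$P=1/m'$ tends to $0$ at both ends of $(0,1)$. So it attains its maximum $T$ at
some $v^*$. By \eqref{eq:quasi} and continuity, $P$ is strictly increasing on
$(0,v^*]$ and strictly decreasing on $[v^*,1)$. By Theorem \ref{thm:param}, the
solutions are in bijection with the roots of $P(v)=t$. This gives (i).

(ii) Let $S_L\ge t\sigma$. Proposition \ref{pro:perron} gives a solution
$K\supset L\cup K_t^+$. By the maximality of $\gamma(K_t^+)$ we have $K=K_t^+$, so
$L\subset K_t^+$.

Put $\ell=2\log(T/t)$ and fix $\theta\in\Sp$. We must show that
$h_{K_t^+}(\theta)\ge\sqrt\ell$. Since $K_T^+\subset K_t^+$, we may assume that
$c=h_{K_T^+}(\theta)$ is finite. Let $r=\sqrt{c^2+\ell}-c\ge0$. For $x\in K_T^+$,
\[
|x+r\theta|^2\le|x|^2+2rc+r^2=|x|^2+\ell .
\]
Hence $L=K_T^++r\theta$ satisfies $S_L\ge e^{-\ell/2}\,T\sigma=t\sigma$. So
$L\subset K_t^+$, and $h_{K_t^+}(\theta)\ge c+r\ge\sqrt\ell$.

(iii) If $\gamma(K)=\frac12$, the Gaussian isoperimetric inequality \cite{Bor}
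states that $\gamma(K+rB)\ge\Phi(r)$ for $r>0$. By Proposition \ref{pro:var},
$T\ge P(\frac12)\ge\Phi'(0)=1/\sqrt{2\pi}$. Ball \cite{Ball} proved that
$|S_K|\le4N^{1/4}$ for every convex body $K\subset\R^N$. This extends to $\CC$ by
Lemma \ref{lem:cont}(iii), because $K\cap RB\to K$ as $R\to\infty$.

(iv) The first claim follows from Corollary \ref{cor:rec}. If an orthogonal map
$O$ preserves $\sigma$, then $OK(\sigma,v)=K(\sigma,v)$ by the uniqueness in
Theorem \ref{thm:param}.

Finally, if $\sigma=\frac12(\delta_\theta+\delta_{-\theta})$, uniqueness shows
that the sets $K(\sigma,v)$ are the slabs $\{|\langle x,\theta\rangle|\le r\}$,
$r>0$. Their Gaussian surface area $2\Phi'(r)$ decreases strictly from
$\sqrt{2/\pi}$ to $0$.
\end{proof}

For a Dirac measure the solutions are half-spaces. This example shows that the
radius in (ii) and the lower bound in (iii) are sharp.

In \cite{HXZ} the problem is posed for convex bodies with the origin in the
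interior. Let $\sigma$ not be concentrated on a closed hemisphere. By (i), (ii)
and (iv), that problem is solvable for $t<T$, is not solvable for $t>T$, and
never has more than two solutions. If $\sigma$ is also even, every solution in
$\CC$ is an origin-symmetric convex body, so the count in (i) holds in that
class unchanged.

\section{A solution to the Gaussian Minkowski problem for convex functions}
\label{sec:fun}

We now return to epigraphs and prove our main theorem. Recall that $M$ is
defined by \eqref{eq:M}.

\begin{thm}\label{thm:main}
Let $\mu\ne0$ and $\nu$ be finite Borel measures on $\Rn$ and $S^{n-1}$, with
$\int|y|\,d\mu(y)<\infty$. Then $M$ is a $C^1$ function with $M'>0$, the maximum
$T=\max_{0<v<1}1/M'(v)$ exists, and the following hold.
\begin{enumerate}
\item[(i)] For each $v\in(0,1)$, exactly one pair
$(\varphi,t)\in\conv\times(0,\infty)$ satisfies \eqref{eq:problem} and
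$\gamma_{n+1}(\varphi)=v$. This $\varphi$ attains $M(v)$, and $t=1/M'(v)$.
\item[(ii)] Problem \eqref{eq:problem} has exactly two solutions if $0<t<T$,
exactly one if $t=T$, and none if $t>T$. When there are two, one of them is
everywhere less than or equal to the other.
\item[(iii)] $\frac1{\sqrt{2\pi}}\le
T\big(\int\sqrt{1+|y|^2}\,d\mu(y)+|\nu|\big)\le4(n+1)^{1/4}$.
\item[(iv)] A solution belongs to $\LL$ if and only if \eqref{eq:half} holds.
Every solution is invariant under all orthogonal maps preserving $\mu$ and $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\kappa=\int\sqrt{1+|y|^2}\,d\mu+|\nu|\in(0,\infty)$ and
$\sigma=\Sigma(\mu,\nu)/\kappa\in\PP$. The measure $\sigma$ charges the open lower
hemisphere and not the open upper one, so it is not exceptional.

A solution of \eqref{eq:problem} has $\mu_\varphi\ne0$, and hence
$\inte D_\varphi\ne\emptyset$. By Lemma \ref{lem:dict}, the map
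$\varphi\mapsto\epi\varphi$ is therefore a bijection from the solutions of
\eqref{eq:problem} onto the solutions $K\in\CC$ of
\[
S_K=t\kappa\,\sigma .
\]
In particular, every $K(\sigma,v)$ is an epigraph. By \eqref{eq:Sigma} and
\eqref{eq:hepi}, the quantity minimized in \eqref{eq:M} equals
$\kappa\int h_{\epi\psi}\,d\sigma$. Lemma \ref{lem:m} now shows that
$M=\kappa\,m_\sigma$, that the infimum is attained at the function with epigraph
$K(\sigma,v)$, and that $1/M'=P_\sigma/\kappa$. Thus $T=T(\sigma)/\kappa$.

Part (i) follows from Theorem \ref{thm:param}. Parts (ii) and (iii) follow from
Theorem \ref{thm:sets}(i)--(iii), since nested epigraphs correspond to ordered
functions. The first claim of (iv) follows from Lemma \ref{lem:dict}(i). For the
second, if an orthogonal map $O$ of $\Rn$ preserves $\mu$ and $\nu$, then
$(x,s)\mapsto(Ox,s)$ preserves $\sigma$, and Theorem \ref{thm:sets}(iv) applies.
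\end{proof}

Finally, we record the conditions for the normalized problems
\cite[Problems 3.9 and 3.10]{LY}. The second of these can be read with or
without the requirement $\nu_\varphi=0$, and we cover both readings.

\begin{cor}\label{cor:iff}
Let $\mu\ne0$ and $\nu$ be finite Borel measures on $\Rn$ and $S^{n-1}$.
\begin{enumerate}
\item[(i)] There are $\varphi\in\LL$ and $\tau_1,\tau_2>0$ with
$\mu=\tau_1\mu_\varphi$ and $\nu=\tau_2\nu_\varphi$ if and only if $\mu$ has finite
first moment and \eqref{eq:half} holds.
\item[(ii)] There are $\varphi\in\LL$ and $\tau>0$ with $\mu=\tau\mu_\varphi$ if
and only if $\mu$ has finite first moment. One can also arrange $\nu_\varphi=0$
if and only if, in addition, $\mu$ is not concentrated on any half-space
$\{y:\langle\theta,y\rangle\le0\}$, $\theta\in S^{n-1}$.
\end{enumerate}
In each case $\gamma_{n+1}(\varphi)\in(0,1)$ can be prescribed arbitrarily.
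\end{cor}

\begin{proof}
Necessity follows from Lemma \ref{lem:dict}(i), because \eqref{eq:half} is
unchanged when $\mu$ and $\nu$ are multiplied by positive constants. Sufficiency
follows from parts (i) and (iv) of Theorem \ref{thm:main}. For the first claim of
(ii), take $\nu=\HH^{n-1}|_{S^{n-1}}$, for which \eqref{eq:half} always holds. For
the second, take $\nu=0$.
\end{proof}

\end{document}
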